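\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathcal F}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf A Dimension-Free Omnibus Test for Treatment Effect Heterogeneity under the Product Rate Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel tests for treatment-effect heterogeneity with machine-learned nuisance functions are usually justified for a fixed kernel and few heterogeneity covariates. We construct a bootstrap test that has asymptotically exact size in any dimension, under the product rate condition used for the average treatment effect. For a slightly smoothed version, we bound the size error in finite samples, with a constant that is free of the dimension, the kernel and the covariate distribution. Under the null, and under alternatives that are not too concentrated, the $p$-value can be brought within any prescribed distance of that of the oracle kernel test. Three negative results complement these findings. The existing test can reject a true null with probability tending to one when the dimension diverges, however slowly. So can every test that is asymptotically equivalent to the oracle. Among tests close to the oracle, our bound has the optimal dependence on the product of the nuisance errors.
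\end{abstract}

\section{Introduction}

Once the average effect of a program is known, the next question is usually whether it works equally well for everyone. The characteristics that might matter are often numerous. Administrative registers contain long employment histories, and medical records contain hundreds of diagnoses. A test of homogeneity is useful for such data only if its size can be trusted when the list of possible effect modifiers is long.

\citet{lsv}, henceforth LSV, test homogeneity with a kernel quadratic form in doubly robust scores, whose nuisance functions are fitted by machine learning (ML). Their Propositions 3.1 and 3.2 give the null distribution, bootstrap validity and consistency when each nuisance error is $o_P(n^{-1/4})$. The controls may be high-dimensional, but the heterogeneity covariates have fixed dimension and the kernel is fixed. LSV leave high-dimensional heterogeneity as an open problem.

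This paper solves that problem under unconfoundedness, without strengthening the nuisance conditions. The heterogeneity covariates may take values in any standard Borel space. The kernel may change with $n$ and may be computed from the observed heterogeneity covariates. Apart from boundedness and a nondegenerate statistic, asymptotically exact size requires only that the nuisance estimates converge and that the product of their errors be $o_P(n^{-1/2})$. A smoothed version needs no condition on the kernel at all, and its size error is at most
\[
C\,(n^{-1/2}+\eta_n+\nu_n+\pi_n).
\]
Here $\eta_n$ bounds $\sqrt n$ times the product error, $\nu_n$ bounds the distance of the estimates from their limits, and $\pi_n$ bounds the probability that one of these bounds fails. The $p$-value approximates that of the oracle test, which knows the nuisance functions. The procedure fits these functions three times and uses $O(n^2)$ operations per bootstrap draw.

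A new statistic is necessary. Under the rate assumption of LSV, their test can have size tending to one once the dimension diverges. Recalibration cannot help, because in a simple design the same is true of every test that is asymptotically equivalent to the oracle. In that design, every test that is close to the oracle has a size error of order at least $\eta_n$, matching the bound above.

\textbf{Related Literature.} Three lines of work are relevant.

The first combines integrated conditional moments \citep{bierens} with orthogonal scores \citep{dml}. Besides LSV, \citet{lusong} and \citet{esc} prove oracle equivalence and derive local power, the latter under product rate conditions. These results are for fixed dimension. \citet{sundubey} give a finite-sample calibration bound for a fixed kernel on a general space, for the null of zero conditional effects. Their bound depends on the spectrum of a covariance operator and deteriorates as its eigenvalues shrink. Ours has no such dependence.

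The second concerns many covariates. \citet{tanzhu} show that the classical statistic and its wild bootstrap break down in parametric regressions of diverging dimension, and they modify the test for those models. The failure studied here has a different source, namely ML bias. Sample splitting gives another route to validity: one learns a direction on part of the data and tests it on the rest \citep{generic,kimramdas,pcm}. This generally has a cost in power relative to the full-sample quadratic statistic. We obtain validity and nearly oracle power together.

The third concerns imprecise nulls and black-box learners. \citet{kania} show that the $\chi^2$ test is suboptimal when the null is an $\ell_1$ ball, and that some $\ell_1$ tolerance is free in terms of separation rates. This is the closest precedent for the phenomenon behind our results. We need, in addition, exact size for general kernels and unknown error distributions. Our lower bounds hide confounding behind random signs, following \citet{robins} and \citet{bkw}.

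Several tools are borrowed. The complex product in our statistic is the device used by \citet{mcleish} to prove martingale central limit theorems. We also use the centering of \citet{szekely}, cross-fitting over pairs as in \citet{escter}, a screening term in the spirit of \citet{fly}, and the invariance method of \citet{moo}. Lemma \ref{l:atoms} adapts a Gaussian rotation argument used for polynomials by \citet{kane}.

\textbf{Outline.} Section \ref{s:int} explains the idea. Section \ref{s:main} defines the test and states its properties. Section \ref{s:low} contains the negative results, and Section \ref{s:con} concludes. All proofs are in the appendices.

\section{Intuition and Overview of the Construction}\label{s:int}

A kernel test is essentially a quadratic form $Q(u)=n^{-1/2}\sum_iu_i(Bu)_i$ in score residuals $u_i$. The matrix $B$ has zero diagonal, and we scale its rows to have Euclidean norm at most one. With true nuisance functions, the residuals are centered under the null and $Q$ has bounded variance.

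Estimated residuals have a conditional mean $b$. The product rate gives $\sum_i|b_i|=O_P(\sqrt n\,\eta_n)$, but does not say where this bias lies. Suppose the kernel links units that share one of $N\le\sqrt n$ equal cells, and all the bias falls in one cell. Then $Q(b)$ is of order $\eta_n^2\sqrt N$. Hence $\eta_n\to0$ protects $Q$ only when $N$ is bounded.

We replace the local average $(Bu)_i$ by the saturated version
\[
g_i(u)=L\operatorname{Im}\prod_{j\ne i}\left(1+\bm i\,B_{ij}u_j/L\right),
\]
where $\bm i^2=-1$ and $L\ge1$. This function has three useful properties. First, it is bounded, since the squared modulus of the product is at most $\exp(\|u\|_\infty^2/L^2)$. The bias therefore moves the mean of $n^{-1/2}\sum_iu_ig_i(u)$ by only $O_P(L\eta_n)$, whatever the kernel. Second, it is affine in each residual. Its expectation thus depends only on the means of the residuals, which would not be true of an ordinary truncation. This allows a sign-flip bootstrap to work with skewed errors and sparse kernels. Third, it converges to $(Bu)_i$ as $L\to\infty$, so little power is lost.

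\section{Testing Heterogeneity in Any Dimension}\label{s:main}

\subsection{Scores and Kernel Weights}

We observe an iid sample $\{(Y_i,D_i,X_i)\}_{i=1}^n$, $n\ge3$, with $D\in\{0,1\}$ and $Y=Y(D)$. The heterogeneity covariate $X_c$ is a measurable function of $X$. Both take values in standard Borel spaces. These spaces and the law of the data may change with $n$. With $\delta_c(X_c)=\E\{Y(1)-Y(0)\mid X_c\}$, the null is
\[
\mathcal H_0:\ \delta_c(X_c)\text{ is almost surely constant.}
\]
Let $\mu_d(X)=\E\{Y\mid X,D=d\}$, $m^D(X)=\E\{D\mid X\}$ and $\gamma_0=(\mu_0,\mu_1,m^D)$. For a candidate $\gamma=(\tilde\mu_0,\tilde\mu_1,\tilde m)$, the doubly robust score is
\[
V(\gamma)=\tilde\mu_1(X)-\tilde\mu_0(X)+\frac{D\{Y-\tilde\mu_1(X)\}}{\tilde m(X)}-\frac{(1-D)\{Y-\tilde\mu_0(X)\}}{1-\tilde m(X)} .
\]
Assign the units independently and uniformly at random to folds $I_1,I_2,I_3$. Fit $\widehat\gamma_k=(\widehat\mu_{0,k},\widehat\mu_{1,k},\widehat m_k)$ on $I_k$, and set $\widehat V_i^{(k)}=V_i(\widehat\gamma_k)$ for $i\notin I_k$. Every pair of units can then be scored with a fit that has seen neither.

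Fix $C_0,\epsilon>0$. Call $\gamma$ admissible if $|\tilde\mu_d|\le C_0$ and $\epsilon\le\tilde m\le1-\epsilon$.

\begin{assumption}\label{a:1}
$(Y(1),Y(0))\perp\!\!\!\perp D\mid X$ and $|Y|\le C_0$. The triples $\gamma_0,\widehat\gamma_1,\widehat\gamma_2,\widehat\gamma_3$ are admissible.
\end{assumption}

\begin{assumption}\label{a:2}
There are numbers $\eta_n,\nu_n,\pi_n\ge0$ and a nonrandom admissible $\bar\gamma$ such that, with probability at least $1-\pi_n$, for $k=1,2,3$,
\[
\sqrt n\,\|\widehat m_k-m^D\|_{L^2(P)}\sum_{d=0,1}\|\widehat\mu_{d,k}-\mu_d\|_{L^2(P)}\le\eta_n,
\qquad \|\widehat\gamma_k-\bar\gamma\|_{L^2(P)}\le\nu_n .
\]
We write $r_n=n^{-1/2}+\eta_n+\nu_n+\pi_n$.
\end{assumption}

Assumption \ref{a:1} corresponds to the identification and boundedness conditions of LSV. Estimates can be made admissible by truncation. If all nuisance errors are $o_P(n^{-1/4})$, Assumption \ref{a:2} holds with $\bar\gamma=\gamma_0$ and $r_n\to0$. The requirement $r_n\to0$ is weaker, since one learner may be slow, or even inconsistent, when the other is accurate.

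Let $K$ be any symmetric $n\times n$ matrix computed from $X_{c,1},\dots,X_{c,n}$. Examples are a Gaussian kernel with a data-driven bandwidth and a symmetrized nearest-neighbor graph. Put $K^\circ_{ii}=0$ and, for $i\ne j$,
\[
K^\circ_{ij}=K_{ij}-a_i-a_j,\qquad a_i=\frac{\sum_{l\ne i}K_{il}}{n-2}-\frac{\sum_{l\ne l'}K_{ll'}}{2(n-1)(n-2)} .
\]
The rows of $K^\circ$ sum to zero. Let $B$ be $K^\circ$ divided by its largest Euclidean row norm, with $B=0$ if $K^\circ=0$. Set $A=B/\sqrt n$ and $Q(u)=u^TAu$.

We write $\E_n$ for a sample mean, $\|\cdot\|$ for the Euclidean norm and $\circ$ for the entrywise product. Let $\F$ be the $\sigma$-field generated by the folds and by $X_{c,1},\dots,X_{c,n}$, and define
\[
U_i=V_i(\bar\gamma)-\E\{V_i(\bar\gamma)\mid X_{c,i}\},\qquad
\sigma_i^2=\E\{U_i^2\mid X_{c,i}\},\qquad
f_i=\delta_c(X_{c,i})-\E_n\delta_c .
\]
Under $\mathcal H_0$ we have $f=0$. Some of our results need $Q(U)$ to be nondegenerate.

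\begin{assumption}\label{a:3}
For some $\sigma>0$, $\Pr\big(\sum_{i,j}A_{ij}^2\sigma_i^2\sigma_j^2\ge\sigma^2\big)\to1$.
\end{assumption}

This holds if the $\sigma_i$ are bounded away from zero and the average squared row norm of $K^\circ$ is comparable to the largest one. The second condition can be checked in the data and does not limit the dimension.

\subsection{Saturated Test Statistic}

Define $B^{(k)}_{ij}=0$ if $i$ or $j$ is in $I_k$. Otherwise, let $B^{(k)}_{ij}=B_{ij}$ if $i$ and $j$ are in different folds, and $B^{(k)}_{ij}=B_{ij}/2$ if they are in the same fold. Then $\sum_kB^{(k)}=B$. For a constant $L\ge1$, let
\[
g_i^{(k)}(u)=L\operatorname{Im}\prod_{j\notin I_k}\big(1+\bm i\,B^{(k)}_{ij}u_j/L\big).
\]
For an array $v=(v_i^{(k)}:i\notin I_k,\ k\le3)$, let $v_i^\bullet$ be the average of the two entries of unit $i$, and let $\bar v=\E_nv_i^\bullet$. Define
\begin{gather*}
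F(v)=\frac1{\sqrt n}\sum_{k=1}^3\sum_{i\notin I_k}(v_i^{(k)}-\bar v)\,g_i^{(k)}(v^{(k)}-\bar v\one),\qquad J(v)=\|Av^\bullet\|^2,\\
T(v)=\log\big\{e^{F(v)}+e^{J(v)-L}\big\}.
\end{gather*}
The test statistic is $T_n=T(\widehat V)$. It is a smooth maximum of $F_n=F(\widehat V)$ and $J_n-L$, where $J_n=J(\widehat V)$. The second term detects signals that are large enough to saturate the first.

For a single vector $u\in\mathbb R^n$ with mean $\bar u$, we also use the simpler functions
\[
F_0(u)=\frac1{\sqrt n}\sum_{k,i}(u_i-\bar u)g_i^{(k)}(u),\qquad T_0(u)=\log\big\{e^{F_0(u)}+e^{\|Au\|^2-L}\big\}.
\]
Given $\F$, let $G$ have independent $N(0,\sigma_i^2)$ coordinates.

\begin{proposition}\label{p:null}
Let Assumptions \ref{a:1} and \ref{a:2} hold with $r_n\to0$.

(a) Under $\mathcal H_0$ and Assumption \ref{a:3}, there is $L_0=L_0(C_0,\epsilon,\sigma)$ such that, for every fixed $L\ge L_0$,
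\[
\sup_y\big|\Pr(T_n\le y\mid\F)-\Pr(T_0(G)\le y\mid\F)\big|\overset{P}{\to}0 .
\]

(b) If $\|Af\|\overset{P}{\to}\infty$, then $T_n\overset{P}{\to}\infty$ for every fixed $L\ge1$.
\end{proposition}

Part (a) gives an approximating law in which the nuisance errors do not appear. This law need not converge, because the kernel and the dimension may vary freely. Part (b) includes every fixed alternative in the setting of LSV, as we verify in Section \ref{s:oracle}.

\subsection{A Sign-Flip Bootstrap Test}

Choose a smoothing constant $\tau\ge0$. The choice $\tau=0$ gives an ordinary bootstrap test.
\begin{enumerate}
\item Compute $\widehat\delta=\E_n\widehat V_i^\bullet$ and $T_n$. Draw $Z\sim N(0,1)$.
\item Draw independent uniform signs $w_1,\dots,w_n$ and $Z^*\sim N(0,1)$. Let $T_n^*$ be $T$ evaluated at the array $w_i(\widehat V_i^{(k)}-\widehat\delta)$.
\item Reject at level $\alpha\in(0,1)$ if $\widehat p:={\Pr}^*(T_n^*+\tau Z^*\ge T_n+\tau Z)\le\alpha$.
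\end{enumerate}
Here ${\Pr}^*$ and $\E^*$ integrate over $(w,Z^*)$ only. In practice, $\widehat p$ is approximated by repeating Step 2.

\begin{proposition}\label{p:boot}
Let Assumptions \ref{a:1} and \ref{a:2} hold.

(a) Let $\tau=0$ and fix $L\ge L_0$. Under $\mathcal H_0$ and Assumption \ref{a:3}, if $r_n\to0$, then $\Pr(\widehat p\le\alpha)\to\alpha$.

(b) Let $\tau>0$ and $L\ge1$. Under $\mathcal H_0$, for every $n$ and every choice of $K$,
\[
|\Pr(\widehat p\le\alpha)-\alpha|\le C\,(n^{-1/2}+\eta_n+\nu_n+\pi_n),
\]
where $C$ depends only on $(C_0,\epsilon,L,\tau,\alpha)$.

(c) Fix $\tau\ge0$ and $L\ge1$. If $r_n\to0$ and $\|Af\|\overset{P}{\to}\infty$, then $\Pr(\widehat p\le\alpha)\to1$.
\end{proposition}

Part (a) holds along arbitrary sequences of laws and kernels, so it is a uniform statement. The constant $L$ does not have to be tuned to the nuisance rates. Part (b) dispenses with Assumption \ref{a:3}. If the nuisance functions are fitted on an independent sample, we can condition on that sample and take $\nu_n=0$. If, in addition, the propensity score is known, the bound is $Cn^{-1/2}$ for any admissible outcome learner.

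\subsection{Comparison with the Oracle Test}\label{s:oracle}

The oracle test uses the true scores $V_i=V_i(\gamma_0)$ and no saturation. With $\widetilde U_i=V_i-\E_nV$, its $p$-value is
\[
p^o={\Pr}^*\{Q(w\circ\widetilde U)\ge Q(\widetilde U)\}.
\]
Its signal is $f^TAf$. Define
\[
\Lambda=n\|A\|_{\op}\|f\|_\infty^2,\qquad
\kappa_n=\frac{\|B\|_1^2}{\sqrt n\,\|B\|_{\op}},\qquad \|B\|_1=\max_i\sum_j|B_{ij}|,
\]
where $\|\cdot\|_{\op}$ is the spectral norm. We always have $|f^TAf|\le\Lambda$.

\begin{proposition}\label{p:oracle}
Let Assumptions \ref{a:1}--\ref{a:3} hold with $\bar\gamma=\gamma_0$ and $r_n\to0$. Suppose that either $\mathcal H_0$ holds or, for some $\Gamma\ge1$,
\begin{equation}\label{e:cone}
\Pr\{\Lambda\le\Gamma(1+f^TAf)\}\to1\qquad\text{and}\qquad\eta_n^2\kappa_n\overset{P}{\to}0 .
\end{equation}
Then, for fixed $L\ge1$ and $0\le\tau\le1/L$,
\[
\limsup_n\E|\widehat p-p^o|\le CL^{-1/8},
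\]
where $C$ depends only on $(C_0,\epsilon,\sigma,\Gamma)$.
\end{proposition}

The first condition in \eqref{e:cone} covers all alternatives with bounded $\Lambda$, which generalize the usual $n^{-1/2}$ local alternatives. It also covers alternatives of any larger amplitude whose signal is comparable to $\Lambda$. The second condition follows from $\eta_n\to0$ when $\|B\|_1=O_P(\|B\|_{\op})$, because $\|B\|_1\le\sqrt n$. Since $\kappa_n\le\sqrt n$, it holds for every kernel when $\eta_n=o(n^{-1/4})$, and in particular when the propensity score is known.

To see how the results specialize, take the setting of LSV. The law is fixed, $K_{ij}=\int\exp\{\bm it^T(X_{c,i}-X_{c,j})\}d\rho(t)$ for a symmetric probability measure $\rho$, and their statistic is $S_n=n^{-1}\widehat U^TK\widehat U$, where $\widehat U$ contains the centered cross-fitted scores. The identity
\[
n^{-1}\widetilde U^TK^\circ\widetilde U=n^{-1}\widetilde U^TK\widetilde U-\E_n\{(K_{ii}-2a_i)\widetilde U_i^2\}
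\]
shows that $Q(\widetilde U)$ is the oracle version of $S_n$, recentered and rescaled. By Hoeffding's inequality, the off-diagonal entries of $K^\circ$ converge uniformly to those of the doubly centered kernel. If the null limit of $S_n$ is nondegenerate, the largest row norm of $K^\circ$ is thus of order $\sqrt n$, and Assumption \ref{a:3} holds.

Now let $\delta_c=\delta_0+c_nh$ with $h$ bounded and nonconstant, and let the support of $\rho$ contain a neighborhood of zero. As $X_c$ is bounded in LSV, the function $t\mapsto\operatorname{Cov}\{h(X_c),\exp(\bm it^TX_c)\}$ is analytic and nonzero. Hence $f^TAf$, $\|Af\|^2$ and $\Lambda$ are all of order $nc_n^2$, and $\kappa_n=O_P(1)$. Our test is therefore consistent against every fixed alternative, and Proposition \ref{p:oracle} applies at every rate $c_n$.

\section{Limits of Omnibus Testing}\label{s:low}

The negative results use one family of null laws. Let $X=(X_c,X_0)$, with $X_0$ uniform on $[0,1]$ and independent of $X_c$. Take a function $h$ with $|h|\le1/4$ and a function $\varsigma:[0,1]\to\{-1,1\}$. Under $P_{h,\varsigma}$, the outcome $Y(1)=Y(0)\in\{-1,1\}$ is independent of $D$ given $X$, and
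\[
\E\{2D-1\mid X\}=\varsigma(X_0)|h(X_c)|^{1/2},\qquad
\E\{Y\mid X\}=\varsigma(X_0)\operatorname{sign}\{h(X_c)\}\,|h(X_c)|^{1/2}.
\]
The learners return $\widehat\gamma=(0,0,1/2)$. They are exact under the law $P_0$ with $h=0$. Let
\[
\mathcal P_n(\eta)=\{P_{h,\varsigma}:\sqrt n\,\E|h(X_c)|\le\eta\}.
\]
Every member has no treatment effect and has nuisance errors at most $\sqrt\eta\,n^{-1/4}$. It satisfies Assumptions \ref{a:1} and \ref{a:2} with $\eta_n=\eta$ and $\nu_n=\pi_n=0$. When $\eta\to0$, it also satisfies the rate assumption of LSV.

\subsection{The Quadratic Statistic}

The bootstrap of LSV replaces $\widehat U_i$ in $S_n$ by $\xi_i(\widehat V_i-\E_n\xi\widehat V)-(\widehat V_i-\widehat\delta\,\E_n\xi)$. The weights $\xi_i$ are iid from a fixed law with mean one and variance one.

\begin{proposition}\label{p:fail}
Let $X_c$ be uniform on $\{-1,1\}^d$, where $d\to\infty$ and $2^d\le\sqrt n$. Let $\rho$ be standard Gaussian or uniform on $[-1,1]^d$. There are $\eta_n\to0$ and laws in $\mathcal P_n(\eta_n)$ under which the test of LSV rejects with probability tending to one.
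\end{proposition}

\subsection{Arbitrary Tests}

Now let $X_c$ be uniform on $N=\lceil n/\log^2n\rceil$ points, and let $K_{ij}=1\{X_{c,i}=X_{c,j}\}$. Let $\psi_n\in\{0,1\}$ be any tests, possibly randomized. Their disagreement with the oracle at $P_0$ is
\[
\mathsf d=\limsup_nP_0\big(\psi_n\ne1\{p^o\le\alpha\}\big).
\]

\begin{proposition}\label{p:low}
(a) There is $c>0$, depending only on $\alpha$, with the following property. If $\mathsf d\le c$ and $n^{-1/2}\log^3n\le\eta_n\le1$, then for all large $n$,
\[
\sup_{P\in\mathcal P_n(\eta_n)}|P(\psi_n=1)-\alpha|\ge c\,\eta_n .
\]
(b) If $\mathsf d=0$, there is a sequence $\eta_n\to0$ such that $\sup_{P\in\mathcal P_n(\eta_n)}P(\psi_n=1)\to1$.
\end{proposition}

The cells in this design have asymptotically equal counts, so Assumption \ref{a:3} holds. Take our test with $\tau=1/L$. Its $p$-value is asymptotically uniform under $P_0$, so Proposition \ref{p:oracle} and Markov's inequality give $\mathsf d\le CL^{-1/16}$. For large $L$, part (a) therefore applies to it, and Proposition \ref{p:boot}(b) shows that it attains the order $\eta_n$. Part (b) shows that some discrepancy from the oracle must remain in any single test that is valid under the product rate condition.

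\section{Conclusions}\label{s:con}

Under unconfoundedness, the nuisance conditions that support inference on the average treatment effect also support an omnibus test of homogeneity in any dimension. The cost is a departure from the oracle test that can be made arbitrarily small but cannot be removed.

Some questions remain open. We have shown optimality of the term $\eta_n$ in the size bound, but not of the other terms. That bound requires $\tau>0$, and its constant has not been optimized. We have not studied the practical choice of $L$, unbounded outcomes, or the difference-in-differences and instrumental-variables designs treated by LSV.

\appendix

\section{Auxiliary Results}

In this appendix, $C$ and $M$ are constants that depend only on $(C_0,\epsilon)$. In particular, they do not depend on $n$, $K$ or $L$. A vector is called bounded if its entries are at most $M$ in absolute value. A polynomial is multi-affine if it is affine in each coordinate.

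\subsection{The Saturated Averages}

When $k$ is fixed, we write $\beta=B^{(k)}$ and $g_i=g_i^{(k)}=L\operatorname{Im}\Pi_i$, where $\Pi_i(u)=\prod_j(1+\bm i\beta_{ij}u_j/L)$. The function $g_i$ is multi-affine. It does not depend on $u_i$ or on coordinates in $I_k$, and it vanishes if $i\in I_k$. Put
\[
e_i(u)=g_i(u)-(\beta u)_i,\qquad \Delta_i(u)=|(\beta u)_i|+\Big(\sum_j\beta_{ij}^2u_j^2\Big)^{1/2}.
\]
Each $\Delta_i$ is a seminorm. The rows and columns of $\beta$ have norm at most one. Hence, for any vector $b$ and any $z$ with independent coordinates,
\begin{equation}\label{e:delta}
\|\beta b\|\le\|b\|_1,\qquad \sum_i\E\Delta_i(z)^2\le C\big(\|\beta\E z\|^2+\E\|z\|^2\big).
\end{equation}
The same bounds hold with $B$ in place of $\beta$.

Given $B$ and the fold of unit $i$, the factors in $\{0,1/2,1\}$ that turn $B_{ij}$ into $\beta_{ij}$ are iid over $j\ne i$. Since $\sum_jB_{ij}=0$, the row sum $(\beta\one)_i$ has mean zero and variance at most one. Averaging over the folds therefore gives
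\begin{equation}\label{e:one}
\E\sum_i\Delta_i(\one)^2\le Cn .
\end{equation}

\begin{lemma}\label{l:prod}
For bounded $u$ and $u'$:

(a) $|\Pi_i(u)|\le C$ and $|\Pi_i(u)-\Pi_i(u')|\le C\Delta_i(u-u')/L$;

(b) $|\partial_jg_i(u)|\le C|\beta_{ij}|$, and
\[
|\partial_jg_i(u)-\beta_{ij}\operatorname{Re}\Pi_i(u)|\le C\beta_{ij}^2/L,\qquad
|\partial_jg_i(u)-\partial_jg_i(u')|\le C|\beta_{ij}|\Delta_i(u-u')/L;
\]

(c) $|e_i(u)|\le C\Delta_i(u)^2/L$ and $|\partial_je_i(u)|\le C|\beta_{ij}|\Delta_i(u)/L$.
\end{lemma}

\begin{proof}
We have $|\Pi_i(u)|^2=\prod_j(1+\beta_{ij}^2u_j^2/L^2)\le e^{M^2}$. On the real line, $y\mapsto(1+\bm iy)^{-1}$ is bounded by one and is $1$-Lipschitz. With $d=u-u'$ and $u_t=u'+td$,
\[
L\frac{\mathrm d}{\mathrm dt}\Pi_i(u_t)=\bm i\,\Pi_i(u_t)\sum_j\frac{\beta_{ij}d_j}{1+\bm i\beta_{ij}u_{t,j}/L}.
\]
The sum differs from $(\beta d)_i$ by at most $L^{-1}\sum_j\beta_{ij}^2|u_{t,j}d_j|$. By Cauchy--Schwarz, this is at most $M\Delta_i(d)$, which gives (a). When $u'=0$, it is also at most $\Delta_i(u)^2/L$, and $|\Pi_i(u_t)-1|\le C\Delta_i(u)/L$ by (a). Integrating the imaginary part gives the first bound in (c).

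Part (b) follows from (a) and the formula $\partial_jg_i(u)=\beta_{ij}\operatorname{Re}\{\Pi_i(u)/(1+\bm i\beta_{ij}u_j/L)\}$. Its last bound, with $u'=0$, completes (c).
\end{proof}

The first part of the next lemma is a standard product-space analogue of the variance bound for Skorokhod integrals.

\begin{lemma}\label{l:div}
Let $\zeta_1,\dots,\zeta_n$ be independent, and let $\E_j$ integrate over $\zeta_j$. Let $y_i$ be a bounded centered function of $\zeta_i$, and let $W_i$ be a square-integrable function of $(\zeta_j)_{j\ne i}$. Then
\begin{equation}\label{e:div}
\E\Big(\sum_iy_iW_i\Big)^2\le\sum_i\E y_i^2\,\Big\{\E W_i^2+\sum_j\E(W_i-\E_jW_i)^2\Big\}.
\end{equation}
In particular, if $z_j$ and $z_j'$ are bounded functions of $\zeta_j$, then
\begin{gather}
\E\Big(\sum_iy_ig_i(z)\Big)^2\le CL^2\,\E\|y\|^2,\label{e:div1}\\
\E\Big(\sum_iy_i\{g_i(z)-g_i(z')\}\Big)^2\le C\sum_i\E\Delta_i(z-z')^2 .\label{e:div2}
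\end{gather}
\end{lemma}

\begin{proof}
Let $i\ne j$. If $W_i$ is replaced by $\E_jW_i$ in $\E(y_iW_iy_jW_j)$, only $y_j$ depends on $\zeta_j$, so the expectation vanishes. Repeating the argument for $W_j$ gives
\[
\E(y_iW_iy_jW_j)=\E\{y_i(W_i-\E_jW_i)\,y_j(W_j-\E_iW_j)\}.
\]
Apply $ab\le(a^2+b^2)/2$ and use the independence of $y_i$ and $W_i-\E_jW_i$. Summing, and adding the diagonal terms, gives \eqref{e:div}.

Multi-affinity gives $g_i(z)-\E_jg_i(z)=(z_j-\E z_j)\partial_jg_i(z)$, so \eqref{e:div1} follows from Lemma \ref{l:prod}. For $W_i=g_i(z)-g_i(z')$ and $d=z-z'$, the same lemma gives $|W_i|\le C\Delta_i(d)$ and
\[
|W_i-\E_jW_i|\le C|\beta_{ij}|\{|d_j-\E d_j|+\Delta_i(d)\}.
\]
Substituting in \eqref{e:div} proves \eqref{e:div2}.
\end{proof}

\subsection{Removing the Nuisance Estimates}

In proving the results of Section \ref{s:main}, we may assume $r_n\le1$. We may also assume that the inequalities of Assumption \ref{a:2} hold surely. Indeed, whenever $\widehat\gamma_k$ violates them, replace it by a fixed admissible triple that satisfies them. Such a triple exists because $\pi_n<1$. The new estimate still depends only on $I_k$, and the procedure changes with probability at most $\pi_n$.

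Put $x=U+f$, $\bar U=\E_nU_i$ and $s=\widehat\delta-\E_n\delta_c$. Let $R_i^{(k)}=\widehat V_i^{(k)}-\delta_c(X_{c,i})-U_i$ for $i\notin I_k$, and let $R_i^{(k)}=0$ otherwise. With $z^{(k)}=x+R^{(k)}$, $R^\bullet=\frac12\sum_kR^{(k)}$ and $\bar R=\E_nR_i^\bullet$,
\[
\widehat V_i^{(k)}-\widehat\delta=z_i^{(k)}-s,\qquad s=\bar U+\bar R,\qquad J_n=\|Ax+AR^\bullet\|^2 .
\]
Let $\F_k$ be generated by $\F$, the data in $I_k$ and $\widehat\gamma_k$. Given $\F_k$, the pairs $(U_i,R_i^{(k)})$, $i\notin I_k$, are independent and bounded, and these $U_i$ are centered. Set $b^{(k)}=\E(R^{(k)}\mid\F_k)$. We claim that
\begin{equation}\label{e:mom}
\E\|b^{(k)}\|_1^2+\E\|R^{(k)}\|^2\le Cnr_n^2,\qquad \E\bar U^4+\E s^4\le Cn^{-2}.
\end{equation}
For a fixed candidate $\gamma$, direct calculation gives
\[
\E\{V(\gamma)-V(\gamma_0)\mid X\}=(\tilde m-m^D)\left\{\frac{\tilde\mu_1-\mu_1}{\tilde m}+\frac{\tilde\mu_0-\mu_0}{1-\tilde m}\right\}.
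\]
Thus, given the folds and $\widehat\gamma_k$, the variables $|b_i^{(k)}|$, $i\notin I_k$, are iid and bounded, with mean at most $C\eta_n/\sqrt n$. It follows that
\begin{equation}\label{e:b}
\E\|b^{(k)}\|_1\le C\sqrt n\,\eta_n,\qquad \E\|b^{(k)}\|_1^2\le C(n\eta_n^2+\sqrt n\,\eta_n)\le Cnr_n^2 .
\end{equation}
Next, $R_i^{(k)}-b_i^{(k)}$ is the conditionally centered version of $V_i(\widehat\gamma_k)-V_i(\bar\gamma)$, so its second moment is at most $C\nu_n^2$. Finally, $2ns=\sum_k\sum_{i\notin I_k}\{\widehat V_i^{(k)}-\delta_c(X_{c,i})\}$. Given the folds and $\widehat\gamma_k$, the $k$th inner sum has iid bounded terms with mean $O(n^{-1/2})$, so its fourth moment is $O(n^2)$. The same holds for $n\bar U$, which proves \eqref{e:mom}.

\begin{lemma}\label{l:couple}
(a) $\E\|AR^\bullet\|^2\le Cr_n^2$, and
\[
\E\Big|F_n-\frac1{\sqrt n}\sum_{k,i}\big\{(U_i-\bar U)g_i^{(k)}(x)+f_i\,g_i^{(k)}(z^{(k)}-s\one)\big\}\Big|\le CLr_n .
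\]
(b) Under $\mathcal H_0$, $\E|T_n-T_0(U)|\le CLr_n$.

\noindent (c) Whether or not $\mathcal H_0$ holds, $\E|T_n^*-T_0(w\circ x)|\le CLr_n$.
\end{lemma}

\begin{proof}
(a) Condition on $\F_k$, separate mean and variance, and use \eqref{e:delta} and \eqref{e:mom}. This gives
\begin{equation}\label{e:R}
\E\|AR^\bullet\|^2+n\E\bar R^2+\frac1n\sum_i\E\Delta_i(R^{(k)})^2\le Cr_n^2 .
\end{equation}
Fix $k$, drop it from the notation, and let $y=U+R-b$. With sums over $i\notin I_k$,
\begin{align*}
&\sum_i\big\{(U_i+R_i-s)g_i(z-s\one)-(U_i-\bar U)g_i(x)\big\}\\
&\quad=\sum_i(b_i-\bar R)g_i(z-s\one)+\sum_i(R_i-b_i)g_i(x)+\sum_iy_i\{g_i(z)-g_i(x)\}\\
&\qquad-\bar U\sum_i\{g_i(z-s\one)-g_i(x)\}+\Xi(s),
\end{align*}
where $\Xi(t)=\sum_iy_i\{g_i(z-t\one)-g_i(z)\}$. We show that each of the five terms has $L^1$ norm at most $CL\sqrt n\,r_n$.

The first is at most $CL(\|b\|_1+n|\bar R|)$ in absolute value. For the second and third, apply \eqref{e:div1} and \eqref{e:div2} given $\F_k$. In all three cases, \eqref{e:mom} and \eqref{e:R} give the required bound. The fourth term is at most
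\[
C\sqrt n\,|\bar U|\Big\{\Big(\sum_i\Delta_i(R)^2\Big)^{1/2}+|s|\Big(\sum_i\Delta_i(\one)^2\Big)^{1/2}\Big\}.
\]
By H\"older's inequality, \eqref{e:one}, \eqref{e:mom} and \eqref{e:R}, its mean is at most $C(\sqrt n\,r_n+1)$.

For the fifth term, \eqref{e:div2} and \eqref{e:one} give $\E\{\Xi(t)-\Xi(t')\}^2\le Cn(t-t')^2$ for nonrandom $t,t'\in[-M,M]$. Since $\Xi$ is a polynomial, Fatou's lemma gives $\E\Xi'(t)^2\le Cn$. As $|s|\le M$,
\[
\E|\Xi(s)|\le\int_{-M}^M\E\big[|\Xi'(t)|\,1\{|s|\ge|t|\}\big]dt
\le C\sqrt n\int\min\{1,(nt^2)^{-1}\}\,dt\le C .
\]
This proves (a), because $\sqrt n\,r_n\ge1$.

(b) When $f=0$, part (a) gives $\E|F_n-F_0(U)|\le CLr_n$. Since $\E\|AU\|^2\le C$, it also gives $\E|J_n-\|AU\|^2|\le Cr_n$. The smooth maximum is $1$-Lipschitz in each argument.

(c) The proofs of (a) and (b) used only boundedness, conditional independence and centering, and \eqref{e:mom}. For the bootstrap array, replace $(U_i,f_i,R_i^{(k)})$ by $(w_ix_i,0,w_i(R_i^{(k)}-s))$, and condition on all the data. The new $b^{(k)}$ is zero, and the new $s$ is an average of conditionally independent, bounded, centered variables. Hence these properties hold again.
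\end{proof}

\subsection{Distributional Approximations}

In this subsection, $B$ and the folds are fixed. Call a random vector \emph{standard} if its coordinates are independent and centered, and each is either bounded by $M$ or Gaussian with variance at most $M^2$.

We use hypercontractivity in the following form. If $H$ is a real multi-affine polynomial, $\xi$ has independent coordinates that are uniform signs or standard normal, and $p\ge2$, then $\|H(\xi)\|_{L^p}\le\|H(\sqrt{p-1}\,\xi)\|_{L^2}$ \citep[Chapters 9--11]{od}. By convexity in each coordinate and orthogonality of monomials, every standard $u$ then satisfies
\begin{equation}\label{e:hyp}
\|H(u)\|_{L^p}\le\|H(M\sqrt{p-1}\,w)\|_{L^2}.
\end{equation}
By Minkowski's inequality, \eqref{e:hyp} also holds for $H$ with values in a Euclidean space.

\begin{lemma}\label{l:inv}
Let $u$ and $u'$ be standard, with $\E u_i^2=\E u_i'^2$ for all $i$. Let the first three derivatives of $\phi:\mathbb R\to\mathbb R$ be bounded by one. Then $\E F_0(u)^2+\E\|Au\|^4+\E T_0(u)^2\le C$ and
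\[
|\E\phi(T_0(u))-\E\phi(T_0(u'))|\le Cn^{-1/2}.
\]
If $u$ is bounded, then also $\E|\E^*\phi(T_0(w\circ u))-\E\phi(T_0(u))|\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Consider the multi-affine map
\[
\mathsf N(u)=\Big(\frac1{\sqrt n}\sum_{k,i}u_ig_i^{(k)}(u),\ \ \frac1{\sqrt n}\sum_iu_i,\ \ \frac1n\sum_{k,i}g_i^{(k)}(u),\ \ Au\Big).
\]
Its components satisfy $F_0=\mathsf N_1-\mathsf N_2\mathsf N_3$. We first show that, for standard $u$ and each fixed $p$,
\begin{equation}\label{e:N}
\|\mathsf N(u)\|_{L^p}\le C_p,\qquad\|\partial_j\mathsf N(u)\|_{L^p}\le C_p\,n^{-1/2}.
\end{equation}
By \eqref{e:hyp}, it suffices to treat $p=2$ and bounded $u$, with a larger $M$. The bound on $\mathsf N_1$ is then \eqref{e:div2} with $z'=0$, combined with \eqref{e:delta}. The bounds on $\mathsf N_3$ and its derivatives follow from $|g_i(u)|\le C\Delta_i(u)$ and $\sum_i|\partial_jg_i|\le C\sqrt n$. Those on $\mathsf N_2$ and $\mathsf N_4$ are immediate. Finally, $\sqrt n\,\partial_j\mathsf N_1$ is the sum over $k$ of $g_j(u)+\sum_iu_i\partial_jg_i(u)$. Here $\E g_j(u)^2\le C$. Lemma \ref{l:prod}(b) shows that $W_i=\partial_jg_i(u)$ satisfies $|W_i|\le C|\beta_{ij}|$ and $|W_i-\E_lW_i|\le C|\beta_{ij}\beta_{il}|$. So \eqref{e:div} gives $\E(\sum_iu_iW_i)^2\le C$. This proves \eqref{e:N}. The moment bounds follow, since $|T_0(u)|\le|F_0(u)|+\|Au\|^2+1$.

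Write $\phi(T_0(u))=\Theta(\mathsf N(u))$. The function $\Theta$ composes $\phi$ and the smooth maximum with two quadratic polynomials. Its derivatives of orders one to three at $\mathsf N$ therefore have operator norm at most $C(1+\|\mathsf N\|)^3$. Let $u^{-j}$ be $u$ with coordinate $j$ set to zero. Then
\[
\mathsf N(u)=\mathsf N(u^{-j})+u_j\,\partial_j\mathsf N(u^{-j}).
\]
Replace the coordinates of $u$ by those of an independent copy of $u'$, one at a time, and expand $\Theta$ to second order in the replaced coordinate. The terms of order at most two have equal expectations. By \eqref{e:N} and H\"older's inequality, each remainder has expectation $O(n^{-3/2})$. Summing over $j$ proves the second assertion.

For nonrandom bounded $u$, expand $\E^*\Theta(\mathsf N(w\circ u))$ to first order in $u_j$. The linear term vanishes because $w_j$ is centered, and the remainder is $O(1/n)$ by \eqref{e:N}. This function of $u$ thus changes by $O(1/n)$ when one coordinate changes. By the Efron--Stein inequality, its variance under a bounded standard $u$ is $O(1/n)$. The second assertion, with $u'=w\circ u$, controls its mean.
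\end{proof}

Suppose $B\ne0$, and put $\theta=\|B\|_{\op}\|f\|_\infty$. Since $1\le\|B\|_{\op}\le\sqrt n$,
\begin{equation}\label{e:theta}
\Lambda=\sqrt n\,\|f\|_\infty\theta,\qquad \|Af\|\le\theta\le\sqrt\Lambda,\qquad \|f\|_\infty\le\min(\theta,n^{-1/4}\sqrt\Lambda).
\end{equation}
The matrix $\beta$ is a principal submatrix of $B$ minus half its block-diagonal part, so $\|\beta\|_{\op}\le2\|B\|_{\op}$. Together with $\Delta_i(f)\le2\sqrt n\|f\|_\infty$, this gives
\begin{equation}\label{e:df}
\sum_i\Delta_i(f)^2\le Cn\theta^2,\qquad\sum_i\Delta_i(f)^4\le Cn\Lambda^2 .
\end{equation}

\begin{lemma}\label{l:quad}
Let $u$ be bounded and standard, and let $f$ be bounded and nonrandom. Then
\[
\E\Big|\frac1{\sqrt n}\sum_{k,i}(u_i-\bar u)g_i^{(k)}(u+f)-u^TA(u+f)\Big|\le\frac{C(1+\Lambda)}L,
\qquad \E|T_0(u)-Q(u)|\le\frac CL .
\]
\end{lemma}

\begin{proof}
Because $\sum_kB^{(k)}=B$ and $\one^TB=0$, the first difference is the sum over $k$ of $n^{-1/2}\sum_i(u_i-\bar u)e_i(u+f)$. We have $\E\Delta_i(u)^4\le C$, so \eqref{e:df} gives $n^{-1}\sum_i\E\Delta_i(u+f)^4\le C(1+\Lambda)^2$. Now use Lemma \ref{l:prod}(c), with \eqref{e:div} for the part containing $u_i$ and Cauchy--Schwarz for the part containing $\bar u$. This proves the first bound.

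Taking $f=0$ gives $\E|F_0(u)-Q(u)|\le C/L$. The variable $W=\|Au\|^2-F_0(u)$ satisfies $\E W^2\le C$ by Lemma \ref{l:inv}. Moreover,
\[
0\le T_0(u)-F_0(u)=\log(1+e^{W-L})\le e^{-L/2}+(1+|W|)1\{W>L/2\},
\]
and the right side has mean at most $C/L$.
\end{proof}

\begin{lemma}\label{l:atoms}
There is $L_0=L_0(C_0,\epsilon,\sigma)$ such that, for each fixed $L\ge L_0$,
\[
\lim_{t\downarrow0}\ \limsup_n\ \sup\ \Pr(|T_0(G)-y|\le t)=0 .
\]
The supremum is over $y\in\mathbb R$, all folds, and all $B$ and $\sigma_i\le M$ with $\sum_{i,j}A_{ij}^2\sigma_i^2\sigma_j^2\ge\sigma^2$.
\end{lemma}

\begin{proof}
The laws of $T_0(G)$ are tight by Lemma \ref{l:inv}. If the claim fails, then along some sequence with $n\to\infty$ they converge to a law that has an atom, say of mass $p>0$ at $y$.

Let $G'$ be an independent copy of $G$. For $z\in\mathbb C$, put $G_z=G\cos z+G'\sin z$. Extend the polynomials $F_0$ and $\mathsf N$ to complex arguments, and define the random entire function
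\[
H_n(z)=\exp\{F_0(G_z)\}+\exp\{G_z^TA^2G_z-L\}.
\]
The coordinates of $G_z$ are independent and centered, with second absolute moments $\sigma_i^2\cosh(2\operatorname{Im}z)$. By orthogonality of monomials, $\E\|\mathsf N(G_z)\|^2\le\E\|\mathsf N(M'w)\|^2$, where $M'^2=M^2\cosh(2\operatorname{Im}z)$. By the proof of \eqref{e:N}, this is bounded uniformly in $n$ and locally uniformly in $z$. The mean value inequality for holomorphic functions then shows that the supremum of $\|\mathsf N(G_z)\|$ over any disc is bounded in probability. The same follows for $H_n$. By Montel's theorem, $(H_n)$ is tight in the space of entire functions with locally uniform convergence.

Let $H$ be a subsequential limit in law. For real $t$, $G_t$ has the law of $G$, so $\Pr\{H(t)=e^y\}=p$. The variables $H(0)$ and $H(\pi/2)$ are independent. An entire function that equals $e^y$ on a real set of positive measure is constant. Therefore
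\[
p=\E\int_0^11\{H(t)=e^y\}\,dt=\Pr(H\equiv e^y)\le p^2,
\]
and so $p=1$.

Let $u_i=\sigma_iw_i$. By Lemma \ref{l:inv}, $T_0(u)\to y$ in probability and in $L^1$. Since $\E Q(u)=0$, Lemma \ref{l:quad} gives
\[
\limsup\E|Q(u)|\le2\limsup\E|Q(u)-y|\le C/L .
\]
On the other hand, $\E Q(u)^2\ge2\sigma^2$, and $\E Q(u)^4\le C$ by \eqref{e:hyp}. H\"older's inequality gives $\E|Q(u)|\ge\sigma^3/C$. This is a contradiction once $L$ exceeds a large multiple of $\sigma^{-3}$.
\end{proof}

\section{Proofs of Propositions \ref{p:null}--\ref{p:oracle}}

\begin{proof}[Proof of Propositions \ref{p:null}(a) and \ref{p:boot}(a)]
Under $\mathcal H_0$ we have $x=U$. Let $\phi$ have three bounded derivatives. Lemmas \ref{l:couple} and \ref{l:inv} show that both $\E\{\phi(T_n)\mid\F\}$ and $\E^*\phi(T_n^*)$ equal $\E\{\phi(T_0(G))\mid\F\}+o_P(1)$.

Let $\Psi_n$ be the distribution function of $T_0(G)$ given $\F$. These laws are uniformly tight, and Lemma \ref{l:atoms} applies to them on the event in Assumption \ref{a:3}. Bracket the indicators of half-lines between finitely many smooth functions, placed on a fine grid of a large interval. It follows that the conditional distribution functions of $T_n$ and $T_n^*$ are both uniformly within $o_P(1)$ of $\Psi_n$. The largest jump of $\Psi_n$ is $o_P(1)$. Hence $\widehat p=1-\Psi_n(T_n)+o_P(1)$, which is asymptotically uniform.
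\end{proof}

\begin{proof}[Proof of Proposition \ref{p:boot}(b)]
Here $C$ may also depend on $(L,\tau,\alpha)$. Let $\Phi$ be the standard normal distribution function, and put
\[
\phi_y(t)=\Phi\{(y-t)/\tau\},\qquad \Psi(y)=\E\{\phi_y(T_0(U))\mid\F\},\qquad \Psi^*(y)=\E^*\phi_y(T_n^*).
\]
Both $\Psi$ and $\Psi^*$ are continuous and strictly increasing. Let $q$ and $\widehat q$ be their $1-\alpha$ quantiles. The moment bound in Lemma \ref{l:inv} gives $|q|\le C$. Since $q$ is $\F$-measurable, Lemmas \ref{l:couple}(c) and \ref{l:inv} give
\[
\E|\Psi^*(q)-(1-\alpha)|\le Cr_n .
\]
The event $\{\E^*|T_n^*-T_0(w\circ U)|\le1\}$ has probability at least $1-Cr_n$. On it, $\E^*|T_n^*|\le C$, so the derivative of $\Psi^*$ is at least $1/C$ on $[q-1,q+1]$. Thus $\min(1,|\widehat q-q|)\le C|\Psi^*(q)-(1-\alpha)|$ on this event, and $\E\min(1,|\widehat q-q|)\le Cr_n$.

Integrating over $Z$ gives $\Pr(\widehat p>\alpha)=\E\phi_{\widehat q}(T_n)$, while $\E\phi_q(T_0(U))=1-\alpha$. These differ by at most
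\[
C\E\min(1,|\widehat q-q|)+C\E|T_n-T_0(U)|\le Cr_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Propositions \ref{p:null}(b) and \ref{p:boot}(c)]
We have $T_n\ge J_n-L$ and
\[
\sqrt{J_n}\ge\|Af\|-\|AU\|-\|AR^\bullet\|=\|Af\|-O_P(1).
\]
Lemmas \ref{l:couple}(c) and \ref{l:inv} show that $\E|T_n^*|$ is bounded. Hence $\widehat p\overset{P}{\to}0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:oracle}]
Here $C$ may also depend on $(\sigma,\Gamma)$, but not on $L$. We may assume that $L$ exceeds any such constant. We work on the $\F$-measurable event where the inequalities in Assumption \ref{a:3} and \eqref{e:cone} hold. Under $\mathcal H_0$, the second of these is trivial and every term containing $f$ below vanishes. Since $\bar\gamma=\gamma_0$, we have $\widetilde U=x-\bar U\one$ and $Q(\widetilde U)=Q(x)$.

\emph{Step 1: the statistic.} We show that, for every fixed $t>0$,
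\begin{equation}\label{e:FQ}
\Pr\{|F_n-Q(x)|>t(1+\Lambda)\mid\F\}\le\frac{C(1+\theta)}{tL}+o_P(1).
\end{equation}
By Lemmas \ref{l:couple}(a) and \ref{l:quad}, it remains to bound, for each $k$,
\begin{align*}
&\frac1{\sqrt n}\sum_if_i\{g_i(z-s\one)-(\beta x)_i\}\\
&\qquad=\frac1{\sqrt n}\sum_if_i\{g_i(z-s\one)-g_i(z)\}+\frac{f^T\beta R}{\sqrt n}+\frac1{\sqrt n}\sum_if_ie_i(z).
\end{align*}
The first term is at most $C\|f\|_\infty|s|\{\sum_i\Delta_i(\one)^2\}^{1/2}=\|f\|_\infty O_P(1)$. By \eqref{e:theta}, this is $(1+\Lambda)o_P(1)$.

By multi-affinity, the sum of the other two terms has $\F_k$-conditional mean
\[
n^{-1/2}\sum_if_i\{g_i(f+b)-g_i(f)+e_i(f)\}.
\]
By Lemma \ref{l:prod}(b,c), \eqref{e:df} and \eqref{e:b}, its absolute value is at most
\[
C\|f\|_\infty\|B\|_1\frac{\|b\|_1}{\sqrt n}+\frac{C\Lambda\theta}L
=\sqrt{\Lambda\kappa_n}\,O_P(\eta_n)+\frac{C\Lambda\theta}L
\le(1+\Lambda)\Big\{o_P(1)+\frac{C\theta}L\Big\}.
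\]
The vector $h=\beta f/\sqrt n$ satisfies $\|h\|_\infty\le\|f\|_\infty$ and $\|h\|\le2\theta$. By Cauchy--Schwarz, the second term has conditional variance
\[
\sum_jh_j^2\Var(R_j\mid\F_k)\le C\|h\|_\infty\|h\|\,\E(\|R\|^2\mid\F_k)^{1/2}=\Lambda\,O_P(r_n).
\]
For the third term, Lemma \ref{l:prod}(b) gives $\partial_je_i=\beta_{ij}(\operatorname{Re}\Pi_i-1)+O(\beta_{ij}^2/L)$. By the Efron--Stein inequality, its conditional variance is at most
\begin{align*}
\frac Cn\sum_j\E\Big[\Big(\sum_if_i\partial_je_i(z)\Big)^2\Bigm|\F_k\Big]
&\le\frac{C\theta^2}n\sum_i\E(|\Pi_i(z)-1|^2\mid\F_k)+\frac{C\|f\|_\infty^2}{L^2}\\
&\le\frac{C\theta^2\{1+\theta^2+o_P(1)\}}{L^2}.
\end{align*}
The last step uses Lemma \ref{l:prod}(a), \eqref{e:R} and \eqref{e:df}. Since $\theta^2\le\Lambda$, Markov's inequality gives \eqref{e:FQ}. We also have
\begin{equation}\label{e:QJ}
\E[\{Q(x)-f^TAf\}^2\mid\F]\le C(1+\Lambda),\qquad
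\big|\sqrt{J_n}-\|Af\|\big|\le\|AU\|+o_P(1),
\end{equation}
where $\E(\|AU\|^2\mid\F)\le C$.

\emph{Step 2: the bootstrap.} Let $Q^*=Q(w\circ\widetilde U)$. Then $\E^*Q^{*2}\le C$ and $\E^*\{Q^*-Q(w\circ x)\}^2\le C\bar U^2$. Lemmas \ref{l:couple}(c) and \ref{l:quad} therefore give
\begin{equation}\label{e:star}
\E^*|T_n^*+\tau Z^*-Q^*|\le C/L+o_P(1).
\end{equation}
Given $\F$, the sum $\sum_{i,j}A_{ij}^2x_i^2x_j^2$ has mean at least $\sigma^2$. Its variance is $O(1/n)$, because changing one $x_i$ moves it by $O(1/n)$. Hence the bootstrap variance of $Q^*$ exceeds $\sigma^2$ with probability tending to one.

For a quadratic polynomial $q$ in independent standard normals, \citet{cw} show that $\sup_y\Pr(|q-y|\le t)\le C\{t^2/\Var(q)\}^{1/4}$. The replacement argument of Lemma \ref{l:inv}, applied to $Q$ and to smoothed indicators of intervals, transfers this bound to signs. For fixed $t>0$,
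\begin{equation}\label{e:cw}
\sup_y{\Pr}^*(|Q^*-y|\le t)\le C\sqrt t+o_P(1).
\end{equation}

\emph{Step 3: the $p$-values.} Probabilities in this step are conditional on $\F$ and hold up to $o_P(1)$.

Suppose first that $\Lambda\le L^{1/4}$, so that $\theta\le L^{1/8}$. By \eqref{e:FQ} with $t=L^{-1/2}/2$ and by \eqref{e:QJ}, outside an event of probability $CL^{-3/8}$,
\[
|F_n-Q(x)|\le L^{-1/4},\qquad J_n-F_n\le L/2,\qquad \tau|Z|\le L^{-1/4}.
\]
Then $|T_n+\tau Z-Q(x)|\le3L^{-1/4}$. By \eqref{e:star} and \eqref{e:cw} with $t=4L^{-1/4}$, we get $|\widehat p-p^o|\le CL^{-1/8}+o_P(1)$.

Suppose next that $\Lambda>L^{1/4}$. Then $f^TAf\ge\Lambda/(2\Gamma)$ by \eqref{e:cone}. By \eqref{e:QJ}, $Q(x)\ge\Lambda/(4\Gamma)$ outside an event of probability $C/\Lambda$. If $\theta\le4\Gamma\sqrt L$, then \eqref{e:FQ} gives $F_n\ge\Lambda/(8\Gamma)$ outside a further event of probability $CL^{-1/2}$. If $\theta>4\Gamma\sqrt L$, then
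\[
\|Af\|\ge\frac{f^TAf}{\sqrt n\,\|f\|_\infty}\ge\frac\theta{2\Gamma}\ge2\sqrt L,
\]
so $J_n\ge2L$ outside an event of probability $C/L$. In either case, both $Q(x)$ and $T_n+\tau Z$ exceed $L^{1/4}/C$ with probability at least $1-CL^{-1/4}$. By Step 2 and Markov's inequality, both $p$-values are then at most $CL^{-1/4}+o_P(1)$. Taking expectations completes the proof.
\end{proof}

\section{Proofs of Propositions \ref{p:fail} and \ref{p:low}}

Let $\chi_i=(2D_i-1)Y_i\in\{-1,1\}$. The estimated scores are $\widehat V_i=2\chi_i$, and $\E(\chi\mid X)=h(X_c)$ under $P_{h,\varsigma}$.

\begin{proof}[Proof of Proposition \ref{p:fail}]
Here $K_{ij}=q^{H_{ij}}$, where $H_{ij}$ is the Hamming distance between $X_{c,i}$ and $X_{c,j}$, and $q=e^{-2}$ or $q=(\sin2)/2$. Thus, for $l=1,2$,
\[
\E(K_{12}^l\mid X_{c,2})=\{(1+q^l)/2\}^d\to0 .
\]
Write $|u|_K=(u^TKu/n)^{1/2}$, which is a seminorm. Since $|\one|_K=o_P(\sqrt n)$, adding a common constant of order $O_P(n^{-1/2})$ to the entries of $u$ changes $|u|_K$ by $o_P(1)$.

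Fix $\eta\in(0,1/4]$ and a vertex $x_0$. Take $\varsigma\equiv1$ and $h(x)=\eta2^dn^{-1/2}1\{x=x_0\}$. This law is in $\mathcal P_n(\eta)$. Under it, $\widehat\delta=O_P(n^{-1/2})$, so $\sqrt{S_n}=2|\chi|_K+o_P(1)$. We have
\[
|\chi|_K^2=1+\frac1n\sum_{i\ne j}\chi_i\chi_jK_{ij}.
\]
The last term has mean $\eta^2(n-1)/n$. By the variance formula for U-statistics, its variance is at most
\[
2\E K_{12}^2+4n\E\big[\E(\chi_2K_{12}\mid X_{c,1})^2\big]=(2+4\eta^2)\E K_{12}^2\to0 .
\]
Hence $S_n\overset{P}{\to}4(1+\eta^2)$.

Put $\omega_i=\xi_i-1$ and $\delta^*=\E_n\xi\widehat V=O_P(n^{-1/2})$. The bootstrap residuals are $2\omega_i\chi_i-\delta^*\omega_i$ plus a common constant of order $O_P(n^{-1/2})$. We have $\E|\omega|_K^2=1$. Also $|\omega\circ\chi|_K^2=\E_n\omega_i^2+o_P(1)$, because the off-diagonal part is centered with variance at most $2\E K_{12}^2$. The bootstrap statistic and its critical value therefore converge in probability to $4$.

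The rejection probability thus tends to one for every fixed $\eta$. A diagonal argument gives a sequence $\eta_n\to0$ with the same property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Divide $[0,1]$ into $n^3$ equal intervals. Let $\mathcal C_z$ be the set of units with $X_{c,i}=z$, and let $n_z$ be its size. Let $\mathcal E$ be the event that the $X_{0,i}$ fall in distinct intervals and that $|Nn_z/n-1|\le(\log n)^{-1/4}$ for all $z$. The covariates have the same law under every $P_{h,\varsigma}$. A union bound and Chernoff's inequality give $\Pr(\mathcal E^c)=O(1/n)$. Moments below are conditional on covariates in $\mathcal E$, and the bounds are uniform over such covariates.

\emph{The oracle test.} Under $P_0$, the $\chi_i$ are independent uniform signs and $V_i=2\chi_i$. Define
\[
\Sigma=\frac{\sqrt{2N}}n\sum_z\ \sum_{i<j\text{ in }\mathcal C_z}\chi_i\chi_j .
\]
Its variance tends to one. It is a sum of $N$ independent centered terms, each with fourth moment $O(N^{-2})$, so it is asymptotically standard normal. The centering terms $a_i+a_j$ are $O(1/N)$ and form a matrix of Frobenius norm $O(n/N)=o(n/\sqrt N)$. After rescaling, the oracle statistic is therefore $\Sigma+o_P(1)$. Its bootstrap version is also asymptotically standard normal, because $w\circ\chi$ consists of uniform signs and $\E_nV\overset{P}{\to}0$. With $z_\alpha=\Phi^{-1}(1-\alpha)$, it follows that
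\begin{equation}\label{e:d}
\mathsf d=\limsup_nP_0\big(\psi_n\ne1\{\Sigma>z_\alpha\}\big).
\end{equation}

\emph{A prior.} Fix $\lambda>0$, and let $\frac12n^{-1/2}\log^3n\le t\le1$. Put $v=\lambda\sqrt{N/n}\to0$ and $p=t/\sqrt N$. Let $\varsigma$ take independent uniform signs on the $n^3$ intervals. Independently across cells, let $h(z)$ equal $v$ or $-v$ with probability $p/2$ each, and zero otherwise. The number of nonzero cells exceeds $2t\sqrt N$ with probability at most $\exp(-t\sqrt N/3)=O(1/n)$. The prior thus gives mass $1-O(1/n)$ to $\mathcal P_n(2\lambda t)$.

Let $\bar P$ be the resulting mixture law of the sample. On $\mathcal E$, averaging over $\varsigma$ gives the likelihood ratio $\prod_i\{1+h(X_{c,i})\chi_i\}$ with respect to $P_0$. Averaging over $h$ then gives
\[
\mathcal L=\prod_z(1+p\,\ell_z),\qquad
\ell_z=\sum_{\substack{S\subseteq\mathcal C_z,\ S\ne\emptyset\\|S|\text{ even}}}v^{|S|}\prod_{i\in S}\chi_i .
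\]
Under $P_0$, the $\ell_z$ are independent and centered, with $\E_0\ell_z^2\le\cosh(2\lambda^2)-1$.

\emph{Part (a).} Take $\lambda\le1$ and $t=\eta_n/2$. The part of $\mathcal L$ of degree two in $\chi$ is $t\lambda^2\Sigma/\sqrt2$. The higher-degree terms of $p\sum_z\ell_z$ have second moment at most $Ct^2\lambda^8$. The terms involving two or more cells have second moment at most $e^y-1-y$, where $y=p^2\sum_z\E_0\ell_z^2\le Ct^2\lambda^4$. Hence
\[
\big\|\mathcal L-1-t\lambda^2\Sigma/\sqrt2\big\|_{L^2(P_0)}\le Ct\lambda^4 .
\]
By \eqref{e:d}, Cauchy--Schwarz and uniform integrability,
\[
\E_0(\psi_n\Sigma\,1_{\mathcal E})\ge\Phi'(z_\alpha)-\sqrt{\mathsf d}-o(1).
\]
If $\sqrt{\mathsf d}\le\Phi'(z_\alpha)/2$, it follows that, for large $n$,
\[
\bar P(\psi_n=1)-P_0(\psi_n=1)\ge t\lambda^2\Phi'(z_\alpha)/3-Ct\lambda^4-O(1/n).
\]
Choose $\lambda$ small, depending only on $\alpha$. Then some member of $\mathcal P_n(\eta_n)$ has a rejection probability that exceeds that of $P_0$ by a constant multiple of $\eta_n$. Since $P_0\in\mathcal P_n(\eta_n)$, one of the two differs from $\alpha$ by at least half that amount.

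\emph{Part (b).} Take $\lambda$ large and fixed, and let $t=\lambda^{-3/2}$. Then $\E_0\mathcal L^2\le\exp\{\cosh(2\lambda^2)\}$. Since $\mathsf d=0$, \eqref{e:d} and Cauchy--Schwarz give $\bar P(\psi_n\ne1\{\Sigma>z_\alpha\})\to0$.

Under $\bar P$, the cells are still independent, and the mean of $\Sigma$ tends to $t\lambda^2/\sqrt2=\sqrt{\lambda/2}$. Given $h(z)\ne0$, the term of cell $z$ in $\Sigma$ has second moment at most $C_\lambda/N$. As $p\to0$, the variance of $\Sigma$ is at most $1+o(1)$. Chebyshev's inequality gives $\liminf_n\bar P(\psi_n=1)\ge1-C/\lambda$. Therefore
\[
\liminf_n\ \sup_{P\in\mathcal P_n(2\lambda^{-1/2})}P(\psi_n=1)\ge1-C/\lambda .
\]
Letting $\lambda=\lambda_n\to\infty$ sufficiently slowly proves the claim.
\end{proof}

\end{document}
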